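\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\der}[1]{\frac{\mathrm d}{\mathrm d #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Global Solutions and Absence of Collision\\ for the SQG Vortex-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a global theory for a point-vortex moving in a bounded active scalar governed by the generalized SQG equation of order $0<s<1$. For every $s$ we construct global weak solutions in which the vortex is an exact Dirac mass, as limits of SQG solutions with a concentrated core. For $s>1-1/\sqrt2$, the vortex of any weak solution has an $H^1$ trajectory and solves its differential equation at almost every time. We then prove that the vortex never reaches the boundary of the plateau on which it starts, provided the plateau lies at the maximum or the minimum of the scalar. This holds for weak solutions if $s>(3-\sqrt5)/2$, and for classical solutions if $s>1/4$. All these ranges contain the physical case $s=1/2$. For $s>(3-\sqrt3)/2$, collisions with fluid particles are excluded without any sign condition.
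\end{abstract}

\section*{Introduction}

In the generalized surface quasi-geostrophic equation
\begin{equation}\tag{SQG}\label{SQG}
\partial_t\theta+v\cdot\nabla\theta=0,\qquad v=-\nabla^\perp(-\Delta)^{-s}\theta,\qquad 0<s<1,
\end{equation}
a scalar on the plane is carried by the velocity that it generates. The geophysical model is $s=1/2$, and the endpoint $s=1$ is the Euler equation. Weak solutions exist globally \cite{Res,Mar,CCCGW}, but their velocity is rough. For bounded $\theta$, it is H\"older continuous if $s>1/2$, may be unbounded if $s=1/2$, and is in general only a distribution if $s<1/2$.

Adding a Dirac mass to the scalar leads to the \emph{vortex-wave system}, introduced for the Euler equation in \cite{MP,Sta}. In that case three basic facts are known. Weak solutions are global \cite{MP}. The system is the limit of flows with a concentrated core \cite{Bjo}. Finally, the fluid never meets the vortex, so that a \emph{plateau}, meaning a neighborhood of the vortex on which the scalar is constant, survives forever. This last fact underlies the uniqueness theorems of \cite{Sta,LM}; see \cite{Mey2} for a weaker hypothesis. The proofs use the log-Lipschitz regularity of $v$, which is lost for $s<1$.

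The system for \eqref{SQG} was first studied by Cobb, Donati and Godard-Cadillac \cite{CDG}. They proved local well-posedness in $H^4$ in the presence of a plateau, and global existence of weak solutions for $s>1/2$. Their work leaves two problems open.

The first is global existence when $s\le1/2$. For $s=1/2$, the solutions of \cite{CDG} solve a modified system, in which the vortex moves with a fixed average of $v$ and the test functions must have zero gradient near the vortex. The authors ask whether the average can be removed. They give no global result for $s<1/2$. The second problem is whether the vortex can reach the boundary of its plateau in finite time. Criteria for this type of blow-up are given in \cite[Theorems 1.1(iii) and 1.2]{CDG}, but its occurrence is not decided.

We solve the first problem for all $s$, with the equation of the vortex in integral form, and we show that this equation holds in differential form in a range that includes $s=1/2$. We solve the second problem for $s>1/4$ under a sign condition, which every patch satisfies, and for $s>(3-\sqrt3)/2$ in general. For weak solutions, our lower bounds on the plateau hold regardless of any singularity that the scalar develops elsewhere.

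The main idea is to use the singularity of the vortex in place of the missing regularity of $v$. At distance $r$ from the vortex, the fluid turns with angular velocity $c_sr^{2s-4}$, which is large and strictly monotone in $r$. This has two effects. It makes the contribution of nearby fluid to the velocity of the vortex oscillate in time, as in a kinetic averaging lemma. It also allows the flux of the scalar towards the vortex to be removed by a normal form, in which all the small divisors cancel by symmetry.

Several of our tools are classical. The symmetrized weak formulation is that of Delort and Schochet \cite{Del,Sch1,Sch2}. Concentration through the energy goes back to Turkington \cite{Tur}; for point-vortex limits of \eqref{SQG} without a background, see \cite{GR,Ros}. Averaging lemmas come from \cite{GLPS}, and our proof is close in spirit to \cite{BD}. Symmetrization and iteration over radii are used for confinement in \cite{ISG}, and quadratic normal forms for PDEs in \cite{Sha}. For the Euler equation, the rotation around a vortex was exploited by Ionescu and Jia \cite{IJ} for small Gevrey perturbations, and by Meyer \cite{Mey1,Mey2}, who corrects the distance to the vortex with the stream function. The correctors of Sections~\ref{s:plateau} and~\ref{s:nosign} are related to his.

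\section{Presentation of the Problem and Main Results}

\subsection{The Vortex-Wave System and its Weak Solutions}

The Biot-Savart kernel is
\[
K(x)=\Omega(x)\,x^\perp,\qquad \Omega(x)=c_s|x|^{2s-4},\qquad c_s>0 .
\]
We consider one vortex, whose intensity is normalized to $1$. The system reads
\begin{equation}\label{VW}
\partial_t\theta+(v+H)\cdot\nabla\theta=0,\qquad \dot z=v(t,z),\qquad v=K\star\theta,\qquad H=K(x-z).
\end{equation}
For a test function $\varphi$, set
\[
S_\varphi(x,y)=\tfrac12K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big).
\]
A weak solution $\mu$ of \eqref{SQG} is defined by $\der t\int\mu\varphi=\iint S_\varphi\,\mu(x)\mu(y)$. We impose the same identity on $\mu=\theta+\delta_z$, leaving out the action of the Dirac mass on itself.

\begin{definition}\label{d:weak}
A pair $(\theta,z)$ is a \emph{weak solution} of \eqref{VW} on $[0,T^*)$, $T^*\le\infty$, if $\theta$ is bounded and weakly-$\star$ continuous with values in $L^2\cap L^\infty(\R^2)$, if $z$ is continuous, and if for every $\varphi\in C_c^\infty(\R^2)$,
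\begin{equation}\label{W}
\der t\Big(\int\theta\varphi+\varphi(z)\Big)=\iint S_\varphi(x,y)\theta(x)\theta(y)\dd x\dd y+2\int S_\varphi(x,z)\theta(x)\dd x .
\end{equation}
\end{definition}

The integrals converge absolutely for all $s\in(0,1)$, since $|S_\varphi|\lesssim\min(|x-y|^{2s-2},|x-y|^{2s-3})$. By a \emph{classical solution} we mean a solution with a plateau, as in \cite[Theorem 1.1]{CDG}, on each compact subinterval of $[0,T^*)$. Its scalar is Lipschitz and is transported by the flow. In particular it is a weak solution.

\subsection{Global Existence and the Motion of the Vortex}

Let $\Theta\ge0$ be bounded, radial, nonincreasing, supported in the unit disc and of integral $1$. Write $\Theta_\eps=\eps^{-2}\Theta((\cdot-z_0)/\eps)$.

\begin{theorem}[Global existence and derivation]\label{t:exist}
Let $0<s<1$, $\theta_0\in L^1\cap L^\infty(\R^2)$ and $z_0\in\R^2$.
\begin{itemize}
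\item[$(i)$] There is a weak solution of \eqref{VW} on $[0,\infty)$ with datum $(\theta_0,z_0)$. It satisfies $\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p}$ for $1\le p\le\infty$, and $\operatorname{ess\,inf}\theta_0\le\theta\le\operatorname{ess\,sup}\theta_0$.
\item[$(ii)$] It can be chosen so that, for a sequence $\eps_n\to0$, there are global bounded weak solutions $\mu^{\eps_n}$ of \eqref{SQG} with data $\theta_0+\Theta_{\eps_n}$ such that $\mu^{\eps_n}(t)\rightharpoonup\theta(t)+\delta_{z(t)}$ as measures for every $t\ge0$.
\end{itemize}
\end{theorem}

Definition~\ref{d:weak} does not mention the differential equation for $z$, but it implies it. Fix a smooth radial nonincreasing function $\chi$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Set $\chi_\rho=\chi(\cdot/\rho)$ and $K_\rho=(1-\chi_\rho)K$.

\begin{theorem}[Equation of the vortex]\label{t:ode}
Let $(\theta,z)$ be any weak solution.
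\begin{itemize}
\item[$(i)$] For every $0<s<1$, locally uniformly in $t$,
\[
z(t)=z(0)+\lim_{\rho\to0}\int_0^t(K_\rho\star\theta)\big(t',z(t')\big)\dd t' .
\]
\item[$(ii)$] If $s>1-1/\sqrt2\approx0.293$, then $z\in H^1_{\rm loc}([0,T^*))$. For almost every $t$, the principal value $\lim_{\rho\to0}(K_\rho\star\theta)(t,z(t))$ exists and equals $\dot z(t)$. Moreover $z\in W^{1,p}_{\rm loc}$ for all $p<\infty$ if $s=1/2$, and $z\in C^1$ if $s>1/2$.
\end{itemize}
\end{theorem}

In case $(ii)$, we can subtract $\der t\varphi(z)$ from \eqref{W}. For every test function and almost every $t$, this gives
\begin{equation}\label{usual}
\der t\int\theta\varphi=\iint S_\varphi\,\theta(x)\theta(y)+\mathrm{p.v.}\!\int\theta\,H\cdot\nabla\varphi .
\end{equation}
So for $s>1/2$ we recover the weak solutions of \cite{CDG}. For $s=1/2$, both modifications made there are removed. Point $(ii)$ is a genuine effect of the dynamics: for $s\le1/2$, the principal value of $K\star\theta$ at a prescribed point need not exist when $\theta$ is merely bounded.

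\subsection{Absence of Collision}

For a given constant $\beta$, the radius of the plateau is
\[
R(t)=\sup\{r\ge0:\ \theta(t)=\beta\text{ a.e. on }B(z(t),r)\}.
\]

\begin{theorem}[Persistence of an extremal plateau]\label{t:plateau}
Let $(\theta,z)$ be a weak solution with $R(0)\ge R_0>0$. Assume that $0\le\theta-\beta\le M$, or that $0\le\beta-\theta\le M$, on $[0,T^*)\times\R^2$. Assume one of the following:
\begin{itemize}
\item[$(i)$] $s>\frac{3-\sqrt5}2\approx0.382$, in which case we set $\kappa=\min\big(2s,\ \frac{2s}{1-s}-2(1-s)\big)>0$;
\item[$(ii)$] $s>\frac14$ and the solution is classical, in which case we set $\kappa=2s$.
\end{itemize}
Then for every $\gamma>1/\kappa$ there is $c=c(s,\gamma,M,R_0)>0$ such that
\[
R(t)\ge c\,(1+t)^{-\gamma}\qquad\text{for all }t\in[0,T^*).
\]
Moreover $z\in C^1$, and $\dot z=v(t,z)$ at every time.
\end{theorem}

For classical solutions, and for the solutions of Theorem~\ref{t:exist}, the sign condition only needs to hold at $t=0$. For example, let $s=1/2$, let $\theta_0$ be the indicator function of a set of finite measure, and let $z_0$ be off its boundary. We obtain a global solution with a $C^1$ vortex and $R(t)\ge c(1+t)^{-\gamma}$ for every $\gamma>1$. By comparison, the log-Lipschitz estimate for the Euler equation gives a lower bound that decays doubly exponentially.

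\begin{theorem}[No collision for a scalar of arbitrary sign]\label{t:nosign}
Let $s>\frac{3-\sqrt3}2\approx0.634$, and set $\kappa'=\min\big(2s-1,\ \frac{2s-1}{1-s}-2(1-s)\big)>0$. Let $(\theta,z)$ be a weak solution with $|\theta|\le M$. Let $X$ solve $\dot X=(v+H)(t,X)$ on an interval $[0,T_1)$, with $X(t)\ne z(t)$ and $|X(0)-z(0)|\ge R_0>0$. Then for every $\gamma>1/\kappa'$ there is $c=c(s,\gamma,M,R_0)>0$ such that
\[
|X(t)-z(t)|\ge c\,(1+t)^{-\gamma}\qquad\text{for all }t\in[0,T_1).
\]
In particular, every classical solution with $R(0)\ge R_0$ satisfies $R(t)\ge c(1+t)^{-\gamma}$.
\end{theorem}

Hence the blow-up considered in \cite[Theorem 1.1(iii)]{CDG} never happens when $s>(3-\sqrt3)/2$.

We do not claim uniqueness of weak solutions, and we do not prove that our thresholds are optimal. In particular, collision for a sign-changing scalar at $s=1/2$ remains open. The following heuristic, which is not used below, suggests that it can occur for bounded data. A dipole of size $d$ and unit amplitude travels at speed $d^{2s-1}$. It withstands the shear at distance $r$ from the vortex when $d^{2s-2}\gtrsim r^{2s-4}$. The resulting equation $\dot r=-r^{(2s-1)(2-s)/(1-s)}$ reaches $0$ in finite time exactly when $s<(3-\sqrt3)/2$.

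Theorems~\ref{t:exist} and~\ref{t:ode} are proved in Sections~\ref{s:exist} and~\ref{s:ode}. Section~\ref{s:normal} contains the normal form. Theorems~\ref{t:plateau} and~\ref{t:nosign} are proved in Sections~\ref{s:plateau} and~\ref{s:nosign}.

\section{Kernel Estimates and Test Functions}\label{s:prelim}

In Sections~\ref{s:prelim}--\ref{s:ode}, implicit constants may depend on $s$, on $\Theta$ and on the Lebesgue norms of the scalar. We write $B_r=B(0,r)$, and we identify a radial function with its profile.

\subsection{Truncated kernels}

Let
\[
G_\rho(x)=c_s\int_{|x|}^\infty\big(1-\chi(r/\rho)\big)r^{2s-3}\dd r,\qquad G(x)=G_0(x)=\frac{c_s}{2-2s}|x|^{2s-2}.
\]
Then $K_\rho=-\nabla^\perp G_\rho$, $G_\rho=G$ outside $B_\rho$, and $|\nabla^jG_\rho(x)|\lesssim(|x|+\rho)^{2s-2-j}$. For $0<\rho\le1$ we set
\[
\Lambda(\rho)=\int_\rho^2r^{2s-2}\dd r,\qquad\text{so that}\qquad 1+\rho^{2s-1}\lesssim\Lambda(\rho)\lesssim(1+\rho^{2s-1})\log(2/\rho).
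\]
Splitting the convolutions at a suitable radius gives
\begin{equation}\label{conv}
\|K_\rho\star f\|_{L^\infty}\lesssim\Lambda(\rho)\|f\|_{L^2\cap L^\infty},\qquad \|G\star f\|_{L^\infty}\lesssim\|f\|_{L^1}^s\|f\|_{L^\infty}^{1-s}.
\end{equation}
For $0<\delta\le1$, we separate the interactions at distance less than $\delta$:
\begin{equation}\label{split}
\iint S_\varphi f(x)f(y)=\int f\,(K_\delta\star f)\cdot\nabla\varphi+\cR_\delta(f;\varphi),\qquad
\cR_\delta(f;\varphi):=\iint\chi_\delta(x-y)S_\varphi\, f(x)f(y).
\end{equation}
By Taylor's formula and Fubini's theorem,
\begin{equation}\label{rem}
|\cR_\delta(f;\varphi)|\lesssim\delta^{2s}\|f\|_{L^\infty}\int|f(x)|\sup_{B(x,\delta)}|\nabla^2\varphi|\dd x,\qquad
|\cR_\delta(f;\varphi)|\lesssim\delta^{2s}\|f\|_{L^\infty}^2\|\nabla^2\varphi\|_{L^1}.
\end{equation}
The integral of $S_\varphi(x,\cdot)$ over any circle centered at $x$ is zero. Hence $\cR_\delta(f;\varphi)$ is unchanged when a constant is added to $f$.

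Finally, suppose that $\varphi$ is supported in a disc of radius $\rho\le1$ and that $|\nabla\varphi|+\rho|\nabla^2\varphi|\lesssim1$. Then $|S_\varphi|\lesssim\min(\rho^{-1}|x-y|^{2s-2},|x-y|^{2s-3})$, and $S_\varphi$ vanishes unless $x$ or $y$ lies in the disc. Therefore
\begin{equation}\label{local}
\sup_x\int|S_\varphi(x,y)\theta(y)|\dd y\lesssim\Lambda(\rho),\qquad \iint|S_\varphi\,\theta(x)\theta(y)|\lesssim\rho^2\Lambda(\rho).
\end{equation}
This applies to the components of $p_\rho(x):=x\chi_\rho(x)$ and of its translates.

\subsection{Test functions that are affine near the vortex}

The kernel $S_\varphi$ belongs to $L^1+L^2(\R^4)$, and the map $z\mapsto S_\varphi(\cdot,z)$ is continuous into $L^1+L^2(\R^2)$. So the right-hand side of \eqref{W} is continuous under bounded weak-$\star$ convergence of $\theta$ and convergence of $z$. In particular it is continuous in time. It follows that \eqref{W} extends to $\varphi\in C^2_c$, and to time-dependent test functions with the usual extra term.

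\begin{lemma}\label{l:affine}
Let $(\theta,z)$ have the regularity required in Definition~\ref{d:weak}. Assume that \eqref{W} holds on each compact interval $I$ for all test functions that are affine on an open disc containing $z(I)$. Then, for small $\rho$,
\begin{equation}\label{modulus}
|z(t)-z(t_0)|\lesssim\rho^3\qquad\text{whenever }|t-t_0|\le T_\rho:=\rho^3/\Lambda(\rho),
\end{equation}
and $(\theta,z)$ is a weak solution.
\end{lemma}

\begin{proof}
Take $\varphi=p_\rho(\cdot-z(t_0))$. As long as $|z(t)-z(t_0)|<\rho/2$, we have $\varphi(z(t))=z(t)-z(t_0)$, and $|\int\theta\varphi|\lesssim\rho^3$. By \eqref{local}, $|z(t)-z(t_0)|\lesssim\rho^3+\Lambda(\rho)|t-t_0|$. A continuity argument gives \eqref{modulus}.

Now let $\varphi$ be arbitrary. Divide a given time interval into $O(1/T_\rho)$ pieces of length at most $T_\rho$. On the piece starting at $t_0$, let $P$ be the affine Taylor polynomial of $\varphi$ at $z(t_0)$, and set $\varphi'=\chi_\rho(\cdot-z(t_0))(\varphi-P)$. Then \eqref{W} holds on this piece for $\varphi-\varphi'$. We have $|\int\theta\varphi'|+|\varphi'(z)|\lesssim\rho^4$ by \eqref{modulus}, and \eqref{local} applies to $\varphi'/\rho$. So the error in the integrated form of \eqref{W} is $O(\rho^4)$ on each piece. The total error is $O(\rho\Lambda(\rho))$, which tends to $0$.
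\end{proof}

\section{Global Existence of Weak Solutions}\label{s:exist}

This section proves Theorem~\ref{t:exist}.

\subsection{Step 1: Regularization and concentration of the core}

Let $0<\nu\le\eps\le1$. The kernel $K_\nu$ is smooth, odd and divergence-free, and is bounded together with its derivatives. Picard iteration on the flow map gives a global solution of
\[
\partial_t\mu+(K_\nu\star\mu)\cdot\nabla\mu=0,\qquad\mu(0)=\theta_0+\Theta_\eps .
\]
We have $\mu=\vartheta+\omega$, where $\vartheta$ and $\omega$ are the images of $\theta_0$ and $\Theta_\eps$ under an area-preserving flow. The energy $\iint G_\nu(x-y)\mu(x)\mu(y)$ is conserved, and
\[
\der t\int\mu\varphi=\iint S^\nu_\varphi\,\mu(x)\mu(y),\qquad S_\varphi^\nu=(1-\chi_\nu(x-y))S_\varphi .
\]

By \eqref{conv}, the terms of the energy that involve $\vartheta$ are bounded uniformly in $\eps$, $\nu$ and $t$. So the energy of $\omega$ varies by $O(1)$. With $\mathcal I_r(t)=\iint_{|x-y|<r}\omega(x)\omega(y)$, this means
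\[
\int_0^\infty\big(1-\chi(r/\nu)\big)r^{2s-3}\big(\mathcal I_r(0)-\mathcal I_r(t)\big)\dd r\lesssim1 .
\]
Riesz's inequality \cite[Theorem 3.7]{LL} says that $\mathcal I_r$ does not decrease when $\omega$ is replaced by its radial nonincreasing rearrangement. Hence the integrand is nonnegative. Also $\mathcal I_r(0)=1$ for $r\ge2\eps$. Keeping only $r\in[2\eps,3\eps]$, we get $1-\mathcal I_{3\eps}(t)\lesssim\eps^{2-2s}$.

Consequently there is a point $\zeta(t)$, with $\zeta(0)=z_0$, such that the part $\omega''$ of $\omega$ outside $B(\zeta(t),3\eps)$ satisfies
\begin{equation}\label{stray}
\|\omega''\|_{L^1}\lesssim\eps^{2-2s},\qquad\iint G(x-y)\,\omega''(x)\omega''(y)\lesssim\eps^{2s(1-s)} .
\end{equation}
The second bound follows from the first, from \eqref{conv} and from $\omega\lesssim\eps^{-2}$. We write $\omega'=\omega-\omega''$. Since $\omega$ is continuous in $L^1$, for small $\eps$ the discs $B(\zeta(t),3\eps)$ and $B(\zeta(t'),3\eps)$ meet when $t'$ is close to $t$. Thus the jumps of $\zeta$ are at most $6\eps$.

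\subsection{Step 2: Convergence to the vortex-wave system}

Take any sequences $\eps_n\to0$ and $\nu_n\le\eps_n$. Suppose that $\varphi$ is affine on $B(\zeta_n(t),d)$, with $d>0$ fixed. Then $S_\varphi$ vanishes when both variables are in this disc. Hence $S_\varphi(x,y)$ is bounded and Lipschitz in $x\in B(\zeta_n(t),d/2)$, uniformly in $y$. We claim that
\begin{equation}\label{limit}
\der t\int\mu_n\varphi=\iint S_\varphi\,\vartheta_n(x)\vartheta_n(y)+2\int S_\varphi(\zeta_n,y)\vartheta_n(y)\dd y+o(1),
\end{equation}
where $o(1)$ depends only on $n$, on $d$ and on bounds for $\varphi$. Indeed, expand $\mu_n=\vartheta_n+\omega_n'+\omega_n''$ in both variables.
\begin{itemize}
\item The term $\omega'_n\omega'_n$ is zero.
\item The terms containing $\omega''_n$ tend to zero, by \eqref{stray}, \eqref{conv} and the bound $|S_\varphi|\lesssim G(x-y)$.
\item The terms $\omega'_n\vartheta_n$ give the second integral, by the Lipschitz bound.
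\item In the term $\vartheta_n\vartheta_n$, replacing $S^{\nu_n}_\varphi$ by $S_\varphi$ costs $O(\nu_n^{2s})$.
\end{itemize}

Apply \eqref{limit} to $\varphi=p_\rho(\cdot-\zeta_n(t_0))$. As long as $|\zeta_n(t)-\zeta_n(t_0)|\le\rho/4$ and $t-t_0\le T_\rho$, we get from \eqref{local} that
\[
|\zeta_n(t)-\zeta_n(t_0)|\le C\rho^3+o(1).
\]
The jumps of $\zeta_n$ tend to zero. So for small $\rho$ and large $n$, this bound holds on all of $[t_0,t_0+T_\rho]$, uniformly in $t_0$. By the Arzel\`a-Ascoli argument, a subsequence of $\zeta_n$ converges locally uniformly to a continuous curve $z$.

Extract again so that $\vartheta_n(t)$ converges weakly-$\star$ at rational times. Let $\varphi$ be affine on an open disc containing $z(I)$. By \eqref{limit}, the functions $\int\mu_n\varphi$ are uniformly Lipschitz on $I$ for large $n$, and $\int\omega_n\varphi\to\varphi(z)$ uniformly. Test functions vanishing near a given point are dense in $L^1$. Therefore $\vartheta_n(t)$ converges at every time, and its limit $\theta$ is weakly-$\star$ continuous.

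We can now pass to the limit in \eqref{limit}, and Lemma~\ref{l:affine} shows that $(\theta,z)$ is a weak solution. The bounds in $(i)$ hold for $\vartheta_n$ and pass to the weak limit.

\subsection{Step 3: Removal of the regularization}

Fix $\eps$ and let $\nu\to0$. The functions $\mu$ are bounded in $L^1\cap L^\infty$, and $\int\mu\varphi$ is uniformly Lipschitz in time for each test function. Along a subsequence, these integrals converge locally uniformly. The limit $\mu^\eps$ is a weak solution of \eqref{SQG}, because $S^\nu_\varphi\to S_\varphi$ in $L^1+L^2$.

Let $(\varphi_k)$ be test functions forming a dense set in $C_0(\R^2)$. Given $\eps_n\to0$, choose $\nu_n\le\eps_n$ so that $|\int(\mu_n-\mu^{\eps_n})\varphi_k|\le1/n$ for $k\le n$ and $t\le n$. The total masses are bounded, so Step 2 applied to $(\eps_n,\nu_n)$ gives $(ii)$.\qed

\section{The Equation of the Point-Vortex}\label{s:ode}

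This section proves Theorem~\ref{t:ode}. Since $z$ is not yet known to be differentiable, we use the averaged curve $z_\rho(t)=T_\rho^{-1}\int_{t-T_\rho}^tz$, where $z(t)=z(0)$ for $t<0$. It is $C^1$, and by \eqref{modulus},
\begin{equation}\label{zrho}
|z_\rho-z|\lesssim\rho^3,\qquad|\dot z_\rho|\lesssim\Lambda(\rho).
\end{equation}

\subsection{The integral equation}

Test \eqref{W} with $p_\rho(x-z_\rho(t))$. The quantity $\Pi=\int\theta\,p_\rho(\cdot-z_\rho)+z-z_\rho$ is $O(\rho^3)$. By \eqref{local} and \eqref{zrho},
\[
\dot\Pi=-\dot z_\rho+\int\big(\nabla p_\rho(x-z_\rho)-\mathrm{Id}\big)K(x-z)\,\theta(x)\dd x+O(\rho^2\Lambda(\rho)).
\]
Replacing $z_\rho$ by $z$ in the integral costs $O(\rho^{2s+1})$. Indeed, the matrix changes by $O(\rho^2)$, and only in the region $\rho/4\le|x-z|\le2\rho$. Since $K\cdot\nabla\chi_\rho=0$, we have $(\nabla p_\rho-\mathrm{Id})K=-K_\rho$. The integral then becomes $(K_\rho\star\theta)(z)$, and so
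\[
\Big|z(t)-z(0)-\int_0^t(K_\rho\star\theta)(t',z(t'))\dd t'\Big|\lesssim\rho^3+t\rho^2\Lambda(\rho).
\]
This proves $(i)$. If $s>1/2$, then $K_\rho\star\theta$ converges uniformly to the continuous function $v$, and $(ii)$ follows.

\subsection{An averaging lemma}

Assume now that $s\le1/2$. The contribution of the fluid at distance about $\rho$ from the vortex is
\[
U_\rho(t):=-\rho\,\partial_\rho(K_\rho\star\theta)(t,z(t))=\rho^{2s-1}\int\psi(x)K(x)\,\theta(t,z(t)+\rho x)\dd x,\qquad\psi=x\cdot\nabla\chi .
\]
The trivial bound $|U_\rho|\lesssim\rho^{2s-1}$ is not integrable against $\mathrm d\rho/\rho$. The rotation improves it.

\begin{lemma}\label{l:avg}
For $0<T<T^*$ and small $\rho$,
\[
\|U_\rho\|_{L^2(0,T)}\le C_T\,\rho^{2s-1+\frac1{3-2s}}\log(1/\rho).
\]
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, so that $K=i\Omega x$. For $\xi\in\R$, set
\[
\varphi_\xi=\psi Ke^{-i\xi\Omega},\qquad F(t,\xi)=\int\theta(t,z_\rho(t)+\rho x)\,\varphi_\xi(x)\dd x .
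\]
By \eqref{zrho}, $U_\rho=\rho^{2s-1}(F(t,0)+O(\rho^2))$. On the support of $\psi$ we can use $\Omega$ as the radial variable. Then $F(t,\cdot)$ is the Fourier transform of a bounded function supported in a fixed interval, so $\|F(t,\cdot)\|_{L^2(\R)}\lesssim1$.

Let $\varphi$ be supported in $\{1/2\le|x|\le1\}$, and let $N\ge1$. Test \eqref{W} with $\rho^{-2}\varphi((x-z_\rho)/\rho)$, and use \eqref{split} with $\delta=\rho/N$. On the support of this function, the three fields
\[
K(x-z)-K(x-z_\rho),\qquad\dot z_\rho,\qquad K_{\rho/N}\star\theta
\]
are all $O(\Lambda(\rho/N))$. With $\sigma=\rho^{4-2s}$ and $\tilde\theta=\theta(t,z_\rho+\rho x)$, we obtain from \eqref{rem}
\[
\Big|\sigma\der t\int\tilde\theta\varphi-\int\tilde\theta\,K\cdot\nabla\varphi\Big|\lesssim\rho^{3-2s}\Lambda(\rho/N)\|\nabla\varphi\|_{L^1}+\rho^2N^{-2s}\|\nabla^2\varphi\|_{L^1}.
\]
Now $K\cdot\nabla\varphi_\xi=i\Omega\varphi_\xi=-\partial_\xi\varphi_\xi$. For $g\in L^2(0,N)$, the function $\varphi=\int_0^Ng(\xi)\varphi_\xi\dd\xi$ satisfies $\|\nabla^j\varphi\|_{L^1}\lesssim N^j\|g\|_{L^2}$, by Plancherel's theorem. By duality, $E:=\sigma\partial_tF+\partial_\xi F$ therefore satisfies
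\[
\|E(t,\cdot)\|_{L^2(0,N)}\lesssim\rho^2N^{2-2s}\log(2N/\rho).
\]
Integration along characteristics gives
\[
F(t,0)=F(t+\sigma\xi,\xi)-\int_0^\xi E(t+\sigma\xi',\xi')\dd\xi' .
\]
We square this, average over $\xi\in[0,N]$ and integrate in $t$:
\[
\int_0^T|F(t,0)|^2\dd t\lesssim(T+\sigma N)\Big(N^{-1}+\rho^4N^{5-4s}\log^2(2N/\rho)\Big).
\]
Choose $N=\rho^{-2/(3-2s)}$. Then $\sigma N\to0$, so all the times used are smaller than $T^*$, and the lemma follows.
\end{proof}

For $s\le1/2$, the exponent in Lemma~\ref{l:avg} is positive exactly when $s>1-1/\sqrt2$. In that case $\int_0^1\|U_\rho\|_{L^2(0,T)}\dd\rho/\rho<\infty$. Hence
\[
(K_\rho\star\theta)(z)=(K_1\star\theta)(z)+\int_\rho^1U_r\,\frac{\mathrm dr}r
\]
converges as $\rho\to0$, both in $L^2(0,T)$ and almost everywhere. By $(i)$, its limit is $\dot z$. If $s=1/2$, interpolation with $|U_\rho|\lesssim1$ gives convergence in every $L^p(0,T)$ with $p<\infty$.\qed

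\section{A Normal Form around the Point-Vortex}\label{s:normal}

In this section, implicit constants depend only on $s$. We write $L=x^\perp\cdot\nabla$ for the angular derivative, so that $K\cdot\nabla=\Omega L$. We also set $\cA=\{1\le|x|\le2\}$.

\subsection{The equation in the frame of the vortex}

We work on a compact time interval, in one of two situations:
\begin{itemize}
\item[(a)] $R(t)$ has a positive lower bound on this interval;
\item[(b)] $s>1/2$ and $\beta=0$.
\end{itemize}
In case (a), $(K_\rho\star\theta)(z)$ does not depend on $\rho$ for small $\rho$, and it is continuous in time. So in both cases, $z\in C^1$ and $\dot z=v(t,z)$ by Theorem~\ref{t:ode}.

Let $M\ge1$ be a bound for $|\theta-\beta|$. We rescale at a length $r>0$, and from now on $\eps$ denotes the parameter defined here:
\begin{equation}\label{scale}
\eta(\tau,x)=\frac{\theta(t,z(t)+rx)-\beta}M,\qquad\tau=Mr^{2s-2}t,\qquad\eps=Mr^2 .
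\end{equation}
Thus $|\eta|\le1$. Let $\cC$ be the class of $C^2$ functions with $|\nabla^j\varphi|\lesssim(1+|x|)^{2s-4-j}$ for $j\le2$. We claim that for $\varphi\in\cC$ and $0<\delta\le1$,
\begin{equation}\label{V}
\der\tau\int\eta\varphi=\frac1\eps\int\eta\,\Omega L\varphi+\cN(\varphi),\qquad\cN(\varphi)=\int\eta\,u_\delta\cdot\nabla\varphi+\cR_\delta(\eta;\varphi),
\end{equation}
where
\[
u_\delta(x)=\int\big(K_\delta(x-y)+K(y)\big)\eta(y)\dd y .
\]
The form $\cN$ does not depend on $\delta$. In case (b), \eqref{V} follows from \eqref{usual} by a change of variables, and we may also take $\delta=0$, with $\cR_0=0$.

In case (a), we may assume that $\varphi$ vanishes near the origin, since $\eta$ does. We then use \eqref{W} in the moving frame, together with \eqref{split}. The constant $\beta$ can be subtracted from $\theta$ in each term, for three reasons: the vector fields are divergence-free, $\cR_\delta$ does not see constants, and $y\mapsto K_\delta(x-y)+K_\rho(y)$ is integrable with integral zero.

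In both cases, the extension from compactly supported $\varphi$ to $\cC$ follows by truncation, using the next bound. Write
\[
K_\delta(x-y)+K(y)=(K_\delta-K_1)(x-y)+\big(K_1(x-y)-K_1(-y)\big)+(\chi K)(y).
\]
Since $\nabla K_1\in L^1$, this gives
\begin{equation}\label{ubound}
|u_\delta(x)|\lesssim\Lambda(\delta)+|x|+Z,\qquad Z(\tau):=\int_{B_1}|K||\eta| .
\end{equation}

The right-hand side of \eqref{V} is continuous in $\tau$. It is also continuous in $\varphi$, uniformly in $\tau$, for pointwise convergence of $\varphi$ and $\nabla\varphi$ under uniform bounds in $\cC$. This justifies the product rule when $\varphi$ depends on time, and in particular when $\varphi$ is itself an integral against $\eta$.

The stream function of $u_\delta$ has the kernel
\[
\Gamma_\delta(x,y)=G_\delta(x-y)-G(y)-\Omega(y)\,x\cdot y .
\]
This means that
\begin{equation}\label{stream}
u_\delta=-\nabla^\perp\!\int\Gamma_\delta(\cdot,y)\eta(y)\dd y,\qquad x\cdot u_\delta(x)=\int L_x\Gamma_\delta(x,y)\,\eta(y)\dd y .
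\end{equation}
We use three properties of this kernel.
\begin{itemize}
\item[(K1)] It is invariant under simultaneous rotations of $x$ and $y$, so $L_y\Gamma_\delta=-L_x\Gamma_\delta$.
\item[(K2)] For $|x|\le3$ and $|y|\ge4$, it is the second-order Taylor remainder of $G$ at $y$. Hence $|\nabla_x^i\nabla_y^j\Gamma_\delta|\lesssim|y|^{2s-4-j}$ there.
\item[(K3)] The functions $1/\Omega$ and $G/\Omega$ are $C^2$ at the origin. So, for $x$ away from $0$, the quotients of $1$, $G(y)$ and $\Omega(y)$ by $\Omega(x)-\Omega(y)$ are $C^2$ up to $y=0$.
\end{itemize}

\subsection{Removal of the quadratic flux}

Let $w=\chi_2$, which equals $1$ on $B_1$ and vanishes outside $B_2$. Write $\nabla w=-h(x)x$, where $h$ is smooth, radial and supported in $\cA$.

\begin{lemma}\label{l:normal}
Assume (a), and assume that $Z\le1$ on $[0,\cT]$. Then for $0<\delta\le1$ and $\tau\le\cT$,
\begin{equation}\label{NF}
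\Big|\int w\eta(\tau)-\int w\eta(0)\Big|\lesssim\Big(\eps+\cT\big(\delta^{2s}+\eps\Lambda(\delta)^2\big)\Big)\sup_{[0,\cT]}\int_{B_5}|\eta| .
\end{equation}
If $1/4<s<1/2$ and the solution is classical, then $\delta^{2s}+\eps\Lambda(\delta)^2$ can be replaced by $\eps$.
\end{lemma}

\begin{proof}
\emph{The identity.} Since $Lw=0$, equations \eqref{V} and \eqref{stream} give
\[
\der\tau\int w\eta=-\iint h(x)L_x\Gamma_\delta(x,y)\,\eta(x)\eta(y)+\cR_\delta(\eta;w).
\]
Define
\[
W(x,y)=\frac{h(x)\Gamma_\delta(x,y)-h(y)\Gamma_\delta(y,x)}{\Omega(x)-\Omega(y)},\qquad\Phi(x)=\int W(x,y)\eta(y)\dd y .
\]
We check below that $\Phi\in\cC$. The kernel $W$ is symmetric and rotation invariant. By (K1),
\[
\big(\Omega(x)L_x+\Omega(y)L_y\big)W=\big(\Omega(x)-\Omega(y)\big)L_xW=h(x)L_x\Gamma_\delta(x,y)+h(y)L_y\Gamma_\delta(y,x).
\]
Applying \eqref{V} in each variable of $W$, we see that the quadratic flux cancels:
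\begin{equation}\label{identity}
\der\tau\Big(\int w\eta+\frac\eps2\int\Phi\eta\Big)=\cR_\delta(\eta;w)+\eps\,\cN(\Phi).
\end{equation}

\emph{Bounds on the kernel.} We have $W=Q\,G_\delta(x-y)+W_1$, where
\[
Q=\frac{h(x)-h(y)}{\Omega(x)-\Omega(y)},\qquad W_1=\frac{h(y)\big(G(x)+\Omega(x)x\cdot y\big)-h(x)\big(G(y)+\Omega(y)x\cdot y\big)}{\Omega(x)-\Omega(y)} .
\]
Both numerators vanish when $|x|=|y|$, and $\Omega$ has a nonzero radial derivative. Hence $Q$ and $W_1$ are smooth for $x,y\ne0$. They vanish unless $x$ or $y$ lies in $\cA$, and by (K3) they are $C^2$ on all of $\R^4$. On bounded sets we therefore have $|\nabla_x^jW|\lesssim(|x-y|+\delta)^{2s-2-j}$ for $j\le2$.

When one variable is outside $B_4$, we use (K2) instead. With $m=\int_{B_5}|\eta|$, we obtain
\begin{gather}
|\Phi|\lesssim1,\qquad|\nabla\Phi|\lesssim\Lambda(\delta),\qquad|\nabla^2\Phi|\lesssim\delta^{2s-2}\qquad\text{on }\R^2,\notag\\
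|\nabla^j\Phi(x)|\lesssim m\,|x|^{2s-4-j}\qquad\text{for }|x|\ge4,\ j\le2 .\label{farPhi}
\end{gather}
Split each integral into $B_5$ and its complement. By \eqref{rem} and \eqref{ubound},
\[
\Big|\int\Phi\eta\Big|\lesssim m,\qquad|\cR_\delta(\eta;w)|\lesssim\delta^{2s}m,\qquad|\cN(\Phi)|\lesssim\big(\Lambda(\delta)^2+\delta^{4s-2}\big)m\lesssim\Lambda(\delta)^2m .
\]
Integrating \eqref{identity} gives \eqref{NF}.

\emph{Classical solutions.} Here $\eta$ is Lipschitz in space. So $u_0$ is locally bounded and $\cN(\varphi)=\int\eta\,u_0\cdot\nabla\varphi$. Also $\Phi$ converges in $C^1$ as $\delta\to0$, and it does not depend on $\delta$ outside $B_4$. We may thus take $\delta=0$ in the integrated form of \eqref{identity}. It remains to prove that $|\int\eta\,u_0\cdot\nabla\Phi|\lesssim m$.

Let $q(x)=Q(x,x)$, which is smooth and supported in $\cA$. By \eqref{stream}, $u_0\cdot\nabla\Phi=u_0\cdot P$, where
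\[
P(x)=\int\big(\nabla_xW-q(x)\nabla_x\Gamma_0\big)\eta(y)\dd y .
\]
The kernel of $P$ equals
\[
(\nabla_xQ)\,G(x-y)+\big(Q-q(x)\big)\nabla G(x-y)+\nabla_xW_1+q(x)\Omega(y)y .
\]
On bounded sets, the sum of the first three terms is $O(|x-y|^{2s-2})$, and its $x$-gradient is $O(|x-y|^{2s-3})$. The last term is smooth in $x$, and its integral against $\eta$ over $B_4$ is $O(1+Z)$. Using (K2) for $|y|\ge4$, we conclude that $\|P\|_{C^{2s}}\lesssim1$. Moreover $P=\nabla\Phi$ for $|x|\ge4$, where \eqref{farPhi} holds. Finally,
\[
\int\eta\,u_0\cdot P=\int\eta\,u_1\cdot P+\frac12\iint(\chi K)(x-y)\cdot\big(P(x)-P(y)\big)\eta(x)\eta(y).
\]
Both terms are $O(m)$, because $|x|^{4s-3}$ is integrable near $0$ when $s>1/4$.
\end{proof}

\section{Persistence of the Plateau}\label{s:plateau}

This section proves Theorem~\ref{t:plateau}. The normal form shows that the mass near the vortex is extremely small. An iteration of De Giorgi type then shows that it is zero.

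\subsection{From small mass to zero mass}

\begin{lemma}\label{l:DG}
Let $f$ be weakly-$\star$ continuous on $[0,\cT]$ and supported in $\overline{B_8}$, with $0\le f\le1$ and $f(0)=0$ on $B_2$. Let $b$ be continuous on $[0,\cT]\times\cA$. Assume that for every $\varphi\in C^2_c(B_2)$ which is constant on $B_1$,
\begin{equation}\label{feq}
\der\tau\int f\varphi=\int f\,b\cdot\nabla\varphi\pm\iint S_\varphi\,f(x)f(y),
\end{equation}
with a fixed sign. Let $J\in C^1([0,\cT]\times\overline{B_2})\cap C([0,\cT];C^2(\overline{B_2}))$ satisfy
\[
\big|J-|x|^2\big|\le\tfrac14,\qquad|\nabla J|+|\nabla^2J|\le10,\qquad\partial_\tau J+b\cdot\nabla J\ge\lambda>0\ \text{ on }\cA .
\]
There is $c_0=c_0(s)>0$ such that, if $m_0:=\sup_\tau\int f\le c_0\min(\lambda,\cT^{-1/s})$, then $f=0$ on $[0,\cT]\times B_1$.
\end{lemma}

\begin{proof}
Set $\cO_0=\R^2$ and $\cO_n(\tau)=\{x\in B_2:J<2+2^{-n}\}$ for $n\ge1$. These sets decrease and contain $B_1$. For $k\ge1$, the distance from $\cO_{k+1}$ to the complement of $\cO_k$ is at least $2^{-k}/20$. Let $Y_n=\sup_\tau\int_{\cO_n}f$ and $a=16^{1/s}$. We prove by induction that $Y_n\le m_0a^{1-n}$, which implies the lemma. This is clear for $n=0,1$. Assume it up to $n+1$.

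Choose a smooth nonincreasing $F_n$, equal to $1$ below $2+2^{-n-2}$ and to $0$ above $2+2^{-n-1}$, with $|F_n^{(j)}|\lesssim2^{nj}$. Use $F_n(J)$ in \eqref{feq}, and apply \eqref{split} with $\delta=2^{-n}/20$:
\[
\der\tau\int fF_n(J)=\int fF_n'(J)\Big(\partial_\tau J+(b\pm K_\delta\star f)\cdot\nabla J\Big)\pm\cR_\delta\big(f;F_n(J)\big).
\]
The first integrand vanishes outside $\cO_{n+1}\cap\cA$. For $x\in\cO_{n+1}$, we have $|K_\delta(x-y)|\lesssim8^k$ if $y\in\cO_k\setminus\cO_{k+1}$ with $k<n$, and $|K_\delta(x-y)|\lesssim8^n$ if $y\in\cO_n$. Hence
\[
|K_\delta\star f(x)|\lesssim\sum_{k\le n}8^kY_k\lesssim m_0 .
\]
If $c_0$ is small, this is at most $\lambda/10$. Since $F_n'\le0$, the first integral is then nonpositive.

The remainder involves only pairs $x,y\in\cO_n$. By \eqref{conv}, it is $O(4^nY_n^{1+s})$. As $f(0)F_n(J)=0$, we get
\[
Y_{n+2}\le C\cT4^nY_n^{1+s}\le C\cT m_0^sa^{2+s}\cdot m_0a^{-1-n}.
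\]
The factor $C\cT m_0^sa^{2+s}$ is at most $1$ if $c_0$ is small.
\end{proof}

\subsection{Step 1: Persistence for a short time}

Suppose that $R(t_0)>0$, and take $r=R(t_0)/8$. Rescale as in \eqref{scale}, but around the fixed center $z(t_0)$ and with time starting at $t_0$. Set $f=\chi_8|\eta|$. For a short time the rescaled vortex stays in $B_{1/2}$.

Take $\varphi$ as in Lemma~\ref{l:DG}, and use \eqref{W} and \eqref{split} with $\delta=1$. Only the values of $\eta$ on $B_3$ enter $\cR_1(\eta;\varphi)$, and $\eta$ has a fixed sign. This gives \eqref{feq}, where $b$ is the sum of the field of the vortex and of $K_1\star(\eta+\beta/M-\chi_8\eta)$. Both are bounded and continuous on $\cA$.

We have $f(0)=0$, so $\int f(\tau)\to0$ as $\tau\to0$ by weak continuity. For small $\cT$, Lemma~\ref{l:DG} applies with $J=|x|^2+(1+4\sup|b|)\tau$ and $\lambda=1$. Hence $R(t)\ge r/2$ on an interval to the right of $t_0$.

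\subsection{Step 2: Decay of the mass near the vortex}

Assume that $R$ has a positive lower bound on $[0,T]$. In Steps 2 and 3 we prove that
\begin{equation}\label{goal}
R(T)\ge r\qquad\text{whenever }r\le r_0\text{ and }T\le r^{-1/\gamma},
\end{equation}
where $r_0>0$ depends only on $s,\gamma,M,R_0$. Constants may now depend on these four quantities, and we take $M\ge1$. Fix $0<\alpha<\kappa-1/\gamma$ and an integer $N\ge2$ with
\[
\alpha(N-1)>(2+1/\gamma)/s .
\]

For $\rho>0$, let
\[
m(\rho)=\sup_{t\le T}\int_{B(z(t),\rho)}|\theta-\beta| ,
\]
and let $\bar Z(\rho)$ be the supremum over $t\le T$ of the quantity $Z$ in \eqref{ubound}, computed at the scale $\rho$. The function $\bar Z$ is continuous and vanishes for small $\rho$. Splitting $B_1$ into annuli gives
\begin{equation}\label{Zm}
\bar Z(\rho)\lesssim\rho^{-2}\sum_{j\ge0}125^j\,m(5^{-j}\rho).
\end{equation}

Suppose that $\rho\le\min(1,R_0/2)$ and $\bar Z(\rho)\le1$. Apply Lemma~\ref{l:normal} at the scale $\rho$, with $\delta=\rho^{1/(1-s)}$. This choice gives $\rho^2\delta^{4s-2}=\delta^{2s}$, and therefore
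\[
\rho^{2s-2}\big(\delta^{2s}+\rho^2\Lambda(\delta)^2\big)\lesssim\big(\rho^{2s}+\rho^{\frac{2s}{1-s}-2(1-s)}\big)\log^2(2/\rho).
\]
In case $(ii)$ with $s<1/2$, we use the second part of the lemma instead. In case $(ii)$ with $s\ge1/2$, the two definitions of $\kappa$ agree. Now $\int w\eta(0)=0$, and the sign condition gives $\int_{B_1}|\eta|\le|\int w\eta|$. In all cases we get
\[
m(\rho)\lesssim\big(\rho^2+T\rho^\kappa\log^2(2/\rho)\big)\,m(5\rho).
\]
For $\rho\le5^Nr$ and $r_0$ small, this becomes
\begin{equation}\label{rec}
m(\rho)\le q\,m(5\rho),\qquad q:=Cr^\alpha,\qquad\text{provided }\bar Z(\rho)\le1 .
\end{equation}

If $\bar Z\le1$ on $(0,\rho]$, with $\rho\le5^Nr$, then \eqref{rec} gives $m(5^{-j}\rho)\lesssim q^{j+1}\rho^2$. By \eqref{Zm}, it follows that $\bar Z(\rho)\le Cq\le1/2$. By continuity, $\bar Z\le1$ on all of $(0,5^Nr]$. Iterating \eqref{rec} from the radius $5^Nr$, we obtain $m(5^{2-j}r)\lesssim q^{N-1+j}r^2$ for $j\ge0$. At the scale $r$, this implies
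\begin{equation}\label{tiny}
\sup_{t\le T}\int_{B_8}(1+|K|)|\eta|\lesssim r^{\alpha(N-1)} .
\end{equation}

\subsection{Step 3: A barrier that follows the distant fluid}

We work at the scale $r$, on the interval $[0,\cT]$ with $\cT=Mr^{2s-2}T$. Write $\eta'=\chi_8\eta$ and $\eta''=\eta-\eta'$. By \eqref{V} with $\delta=1$, the function $f=|\eta'|$ satisfies \eqref{feq} with
\[
b=\eps^{-1}K+e+u'',\qquad e=\int K\eta',\qquad u''(x)=\int\big(K(x-y)+K(y)\big)\eta''(y)\dd y .
\]
The field $u''$ need not be small enough for a circle to serve as a barrier, so we deform the circle. For $|x|\le2$, set
\[
V(x,y)=\big(1-\chi_8(y)\big)\frac{\Gamma_0(x,y)}{\Omega(x)-\Omega(y)},\qquad\Psi(\tau,x)=\int V(x,y)\eta(\tau,y)\dd y .
\]
Here $|y|\ge4$, so the denominator is bounded away from zero. By (K2) and (K3), $\Psi$ is bounded in $C^2(\overline{B_2})$, and $V(x,\cdot)$ is bounded in $\cC$. By \eqref{rem} and \eqref{ubound} with $\delta=1$, we have $\cN(V(x,\cdot))=O(1)$. Then \eqref{V}, (K1) and \eqref{stream} give, on $\cA$,
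\[
\big(\partial_\tau+\eps^{-1}\Omega L\big)\Psi=\frac1\eps\int\big(\Omega(x)-\Omega(y)\big)L_xV\,\eta(y)\dd y+O(1)=\frac{x\cdot u''}\eps+O(1).
\]
Hence the function $J=|x|^2-2\eps\Psi+\tau/(8\cT)$ satisfies
\[
\partial_\tau J+b\cdot\nabla J\ge\frac1{8\cT}-C(\eps+|e|)\qquad\text{on }\cA .
\]

We have $\cT\eps\le M^2r^{2s-1/\gamma}$, and $2s\ge\kappa>1/\gamma$. We also have $\cT\le Mr^{-2-1/\gamma}$. By \eqref{tiny} and the choice of $N$, the quantities
\[
\cT(\eps+|e|)\qquad\text{and}\qquad(\cT+\cT^{1/s})\int f
\]
are bounded by a constant times a positive power of $r$. For $r_0$ small, Lemma~\ref{l:DG} applies with $\lambda=1/(16\cT)$. So $\eta=0$ on $B_1$, which is \eqref{goal}.

\subsection{Step 4: End of the proof}

Let $T_1$ be the supremum of the times $T<T^*$ such that $\inf_{[0,T]}R>0$. By Step 1, $T_1>0$. By \eqref{goal}, $R(t)\ge\min(r_0,t^{-\gamma})$ for $t<T_1$. If $T_1<T^*$, this bound extends to $t=T_1$ by weak continuity, and Step 1 then contradicts the definition of $T_1$. Hence $T_1=T^*$. The statements about $z$ were observed at the start of Section~\ref{s:normal}.\qed

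\section{The Case of a Scalar without Sign}\label{s:nosign}

This section proves Theorem~\ref{t:nosign}. We now follow a single particle, so symmetry no longer cancels the small divisors. We cut them off, with a width adapted to each length scale.

We are in case (b) of Section~\ref{s:normal}. Rescale at a small length $r$, write $u=u_0$, and keep the name $X$ for the rescaled position relative to the vortex. Then $\dot X=\eps^{-1}K(X)+u(X)$. By homogeneity of $K$,
\[
u(0)=0,\qquad|u(x)-u(y)|\le\int|K(x-y')-K(y-y')|\dd y'\lesssim|x-y|^{2s-1}.
\]
Consider a time interval on which $X\in\cA$. By \eqref{stream},
\[
\der\tau\frac{|X|^2}2=\int L_x\Gamma_0(X,y)\,\eta(y)\dd y .
\]

\subsection{The corrector}

Let $\delta\le1/4$ be a dyadic number comparable to $\eps^{1/(2-2s)}$. For dyadic $\ell\in[\delta,1/4]$, set $g_\ell=G_\ell-G_{2\ell}$. This function is supported in $\overline{B_{2\ell}}$ and satisfies $|\nabla^jg_\ell|\lesssim\ell^{2s-2-j}$. We have
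\[
\Gamma_0(x,y)=\Gamma_{1/2}(x,y)+\sum_\ell g_\ell(x-y)+(G-G_\delta)(x-y).
\]
Write $D=\Omega(x)-\Omega(y)$ and $f_\lambda(D)=(1-\chi(|D|/\lambda))/D$, so that $|f_\lambda^{(j)}(D)|\lesssim(|D|+\lambda)^{-1-j}$. With $\lambda_\ell=\sqrt\eps\,\ell^s$, define
\[
V=V_*+\sum_\ell V_\ell,\qquad V_*=\Gamma_{1/2}\,f_{\sqrt\eps}(D),\qquad V_\ell=g_\ell(x-y)f_{\lambda_\ell}(D).
\]
By (K2) and (K3), $V(x,\cdot)\in\cC$ for $x\in\cA$. Set $\Psi=\int V(X,y)\eta(y)\dd y$. From \eqref{V} and the rotation invariance of $V$,
\begin{equation}\label{lagr}
\der\tau\Big(\frac{|X|^2}2-\eps\Psi\Big)=\int L_x(\Gamma_0-DV)\,\eta\dd y-\eps\int\big(u(X)\cdot\nabla_xV+u(y)\cdot\nabla_yV\big)\eta\dd y .
\end{equation}

\subsection{Estimates at each scale}

Let $x\in\cA$ and $y\in B(x,2\ell)$. Then $|D|$ is comparable to $\big||x|-|y|\big|$, and the polar angle of $y$ ranges over an interval of length $O(\ell)$. Hence
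\[
\big|\{y\in B(x,2\ell):|D|\le\lambda\}\big|\lesssim\ell\lambda,\qquad\int_{B(x,2\ell)}|f_\lambda|\lesssim\frac{\ell^2}\lambda,\qquad\int_{B(x,2\ell)}|f_\lambda'|\lesssim\frac\ell\lambda .
\]
The contribution of the scale $\ell$ to the first integral in \eqref{lagr} has integrand $\chi(|D|/\lambda_\ell)L_xg_\ell\,\eta$. It is therefore $O(\ell^{2s-2}\lambda_\ell)$. In the second integral, we have
\[
u(x)\cdot\nabla_xV_\ell+u(y)\cdot\nabla_yV_\ell=\big(u(x)-u(y)\big)\cdot\nabla g_\ell\,f_{\lambda_\ell}+g_\ell f'_{\lambda_\ell}\big((u\cdot\nabla\Omega)(x)-(u\cdot\nabla\Omega)(y)\big).
\]
Both differences are $O(\ell^{2s-1})$, so this term contributes $O(\eps\ell^{4s-2}/\lambda_\ell)$. By the choice of $\lambda_\ell$, the two contributions are both $O(\sqrt\eps\,\ell^{3s-2})$. Moreover $\eps\int|V_\ell|\dd y\lesssim\sqrt\eps\,\ell^s$.

For $V_*$, the same estimates hold with $\ell=1$ in the region $1/2\le|y|\le4$, where $\Gamma_{1/2}$ is smooth. Outside this region, $V_*=\Gamma_{1/2}/D$ for small $\eps$. There it contributes nothing to the first integral, and by (K2) and (K3) it contributes $O(\eps)$ to the second term and to $\eps\Psi$. Finally, $G-G_\delta$ contributes $O(\delta^{2s-1})$.

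Since $\sqrt\eps\,\delta^{3s-2}$ is comparable to $\delta^{2s-1}$, summation over $\ell$ gives
\[
|\eps\Psi|\lesssim\sqrt\eps,\qquad\Big|\der\tau\Big(\frac{|X|^2}2-\eps\Psi\Big)\Big|\lesssim\Big(\sqrt\eps+\eps^{\frac{2s-1}{2-2s}}\Big)\log\frac1\eps .
\]

\subsection{End of the proof}

To cross $\cA$ from $|X|=2$ to $|X|=1$, the particle must decrease $|X|^2/2-\eps\Psi$ by at least $1$ when $\eps$ is small. Return to the original variables. To go from distance $2r$ to distance $r$ from the vortex, the particle needs a time at least
\[
\frac{c\,r^{2-2s}}{\big(r+r^{(2s-1)/(1-s)}\big)\log(1/r)}\ \ge\ \frac{c'\,r^{-\kappa'}}{\log(1/r)} .
\]
This exceeds $r^{-1/\gamma}$ when $r\le r_0$, for some $r_0=r_0(s,\gamma,M,R_0)\le R_0/2$. Hence $|X(t)-z(t)|\ge\min(r_0,t^{-\gamma})$.

For a classical solution, every point where $\theta(t)\ne\beta$ lies on a trajectory that starts outside the initial plateau. The same lower bound therefore holds for $R(t)$.\qed

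\begin{thebibliography}{99}
\bibitem{LM} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009).
\end{thebibliography}

\end{document}
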